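# A short proof of the approximability bounds for confluent quickest flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golin, Khodabande and Qin proved two main results on single-sink Confluent Quickest Flow with $n$ vertices and $\kappa$ sources: a randomized $(O(\log^8 n),O(\log^2\kappa))$ bicriteria approximation, and $\Omega(\log n)$ hardness of approximation in directed graphs. We give short proofs of stronger forms of both. Our algorithm is deterministic and achieves $(O(\log\kappa),O(\log^2\kappa))$. It consists of a minimum-cost flow, a stable matching and a cycle-cancelling procedure. Our reduction gives hardness $n^{1/2-\varepsilon}$, also in undirected graphs.

## 1. Introduction

### The problems

Let $G=(V,E)$ be a directed or undirected graph with $n$ vertices, a sink $t$, and $\kappa\ge2$ sources. Each edge has an integer capacity $c(e)\ge1$ and an integer length $\ell(e)\ge0$. At each time $0,1,2,\dots$ at most $c(e)$ units may enter $e$, and they arrive $\ell(e)$ steps later. Time horizons are positive integers. A flow is *confluent* if each vertex sends all its flow along one edge, so that the flow runs on a tree directed towards $t$.

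- **Confluent Quickest Flow.** Each source $s$ has an integer supply $d_s$, and all supply must reach $t$ as early as possible. An $(\alpha,\beta)$-approximation delivers at least a $1/\beta$ fraction of the total supply within $\alpha$ times the optimal time.
- **Confluent Maximum Flow Over Time.** Supplies are unlimited, and as much as possible must reach $t$ by a given time $T$. An $(\alpha,\beta)$-approximation delivers at least a $1/\alpha$ fraction of the optimal amount by time $\beta T$.

### Previous results

The best results I know of are those of Golin, Khodabande and Qin [8].

- They give randomized approximations with guarantees $(O(\log^8n),O(\log^2\kappa))$ and $(O(\log^2\kappa),O(\log^8n))$ for the two problems, respectively [8, §5.4].
- They show that Confluent Quickest Flow is NP-hard to approximate within $\Omega(\log n)$ in directed graphs, and within $3/2-\varepsilon$ in undirected graphs [8, §3].

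Their algorithm builds on work on static confluent flows by Chen, Rajaraman and Sundaram [2] and by Shepherd, Vetta and Wilfong [11]. Their reduction builds on Shepherd and Vetta [10]. That paper also proves polynomial hardness for static "strong" congestion, where a demand may not pass through a capacity smaller than itself. Flows over time have no such restriction.

### New results

**Theorem 1.** *In directed and undirected graphs there are deterministic polynomial-time algorithms that give*

1. *an $(O(\log\kappa),O(\log^2\kappa))$-approximation for Confluent Quickest Flow, in which every source sends all of its supply or none;*
2. *an $(O(\log^2\kappa),O(\log\kappa))$-approximation for Confluent Maximum Flow Over Time.*

*The flows use no storage at intermediate vertices.*

**Theorem 2.** *For every $\varepsilon>0$, it is NP-hard to approximate Confluent Quickest Flow within a factor $n^{1/2-\varepsilon}$, in both directed and undirected graphs.*

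Since $\kappa\le n$, these theorems contain both main results of [8], together with the companion algorithm for Maximum Flow Over Time. The secondary hardness results and static results of [8] are not treated here.

### What is simpler

| Task | In [8] | Here |
|---|---|---|
| Bounding path lengths | An approximation algorithm for length-bounded flows, and height bounds for random trees | A minimum-cost flow |
| Conflicts between copies of a vertex | The conflict-free routing theorem of [11], quoted | An ordinary stable matching |
| Making the flow confluent | Randomized rounding with moment bounds from [2], applied to each capacity class and then glued | One cycle-cancelling procedure |
| Hardness | A half-grid and a recursive cut lemma for non-crossing trees | One row of gadgets and two cases |

The main change is the order of the steps. In [8], a flow in a layered network is first made confluent, and conflicts between layers are then resolved among weighted trees. We resolve the conflicts first, while the flow still consists of unit paths, so a one-to-one matching suffices. We then round all capacity classes at once, discarding a little flow whenever the rounding gets stuck.

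Several ideas are borrowed. Layered networks, monotone capacities, and proposal algorithms for separating layers come from [11]. The objective in Lemma 4 is Ford and Fulkerson's [5]. The idle edges in Lemma 5 follow Fleiner's reduction for stable flows [4]. Lemma 6 adapts the sawtooth cycles of Chen et al. [1]; see also [3]. Two-path gadgets come from [9, 10].

### Tools

The proof of Theorem 1 quotes only two textbook facts.

- With integer capacities, an integral minimum-cost flow can be found in polynomial time.
- (Gale and Shapley [7].) Suppose every node of a bipartite multigraph strictly ranks its incident edges, and likes being unmatched least. Then one can find in polynomial time a *stable* matching: one with no *blocking* edge, that is, no edge that both ends prefer to what they have. The usual algorithm is unaffected by parallel edges. Unmatched left nodes propose along their best untried edges, and right nodes keep their best offers.

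Time enters only through two observations.

**(F1)** If a confluent flow finishes by time $T$, then its paths have length at most $T$, and each edge $e$ carries a total of at most $(T+1)c(e)\le 2Tc(e)$.

**(F2)** Suppose given amounts are routed on a tree along paths of length at most $L$, with a total of at most $Zc(e)$ on each edge $e$, where $Z$ is a positive integer. Then they can be delivered by time $L+Z$. Indeed, let each source release a $1/Z$ fraction of its amount in each of the first $Z$ steps. At most $c(e)$ then enters $e$ in any step, and nothing waits on the way.

As in [8], this schedule may be fractional. For integer amounts, flow integrality in the time-expanded tree gives an integral schedule with the same horizon.

## 2. A static theorem

In Sections 2 and 3 we assume that $G$ is directed, has no loops, and has no arc leaving $t$. An undirected edge can be replaced by two opposite arcs, since a tree uses at most one of them. Put
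$$k=\lfloor\log_2\kappa\rfloor+1 .$$

A *routing* of a set of sources sends one unit from each of them along a tree directed towards $t$. The *load* of an arc is the flow on it. The load of a vertex is its inflow plus the supply it sends.

**Theorem 3.** *Let $S$ be a set of sources, let $\mu$ be rational arc capacities, and let $L\ge1$. Suppose that some $N$ sources of $S$ have a routing with arc loads at most $\mu$ and path lengths at most $L$. Then in polynomial time, without knowing $N$, we can find a routing of at least $N/(4k)$ sources of $S$ with arc loads at most $8k\mu$ and path lengths at most $2kL$.*

### Step 1. Short paths in a layered network

Define a network $H$ as follows.

- There is a node $(v,i)$ for each $v\in V$ and each *level* $i\in\{0,\dots,k-1\}$. The nodes $(t,i)$ are sinks. Every other node $(v,i)$ has capacity $2^{i+1}$.
- There is an arc $(u,i)\to(v,j)$ of length $\ell(uv)$ whenever $uv\in E$, $i\le j$ and $2^i\le\mu(uv)$.
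- Each $s\in S$ has a start node $\hat s$ that may send at most one unit. It has an arc of length $0$ to every $(s,i)$.

**Lemma 4.** *We can find an integral flow $f$ in $H$ of value $|f|\ge N/2$ such that every path in its support has length at most $2L$.*

*Proof.* By minimum-cost flow, find an integral $f$ that maximizes
$$2L|f|-\sum_e\ell(e)f(e).$$
Cancel all its cycles, which does not lower the objective.

In the assumed routing, give each vertex of load $q\ge1$ the level $\lfloor\log_2q\rfloor$. Loads do not decrease towards $t$, so this lifts the routing to a feasible flow in $H$. Its objective is at least $2LN-LN$. Hence $2L|f|\ge LN$.

Since $f$ is acyclic, every path in its support extends within the support to a path from a start node to a sink. If that path were longer than $2L$, removing one unit along it would raise the objective. ∎

### Step 2. One level for each vertex

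Decompose $f$ into $m=|f|$ unit paths. A *step* is an occurrence of an arc on one of these paths, so an arc used by several paths gives several steps. A step $(u,i)\to(v,j)$ *leaves $u$ at level $i$* and *enters $v$ at level $j$*. The *first* step $\hat s\to(s,j)$ of a path enters $s$ at level $j$. The *last* step enters $t$.

Say that a step $y$ *may follow* a step $x$ if either

- $y$ is the next step on the path of $x$, or
- $x$ enters some vertex and $y$ leaves that vertex at a strictly higher level.

A *chain* is a sequence of steps, from a first step to a last step, in which each step may follow the one before.

**Lemma 5.** *We can find at least $m/k$ chains, no two sharing a step, with the following property.*

$(*)$ *If some chain enters a vertex at level $j$ and some chain leaves that vertex at level $i$, then $j\le i$.*

*Proof.* Build a bipartite multigraph with a node $x^+$ for each step $x$ that is not last, and a node $y^-$ for each step $y$ that is not first. It has two kinds of edges.

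- There is a *link* $x^+y^-$ whenever $y$ may follow $x$. The node $x^+$ prefers links whose $y$ leaves at a higher level. The node $y^-$ prefers links whose $x$ enters at a lower level. Ties are broken arbitrarily.
- Each step $x$ that is neither first nor last has two parallel *idle edges* $x^+x^-$. One is the top choice of $x^+$ and the bottom choice of $x^-$. The other is the bottom choice of $x^+$ and the top choice of $x^-$.

Take a stable matching $M$.

*The links of $M$ form disjoint chains.* Let $x$ be neither first nor last. If one of $x^+,x^-$ were unmatched, the top choice of the other would block. So they are either matched to each other by an idle edge, or both matched by links. Links cannot lead from a step back to itself, because levels never fall and each link either advances along a path or raises the level. The claim follows.

*Property $(*)$ holds.* Suppose that $M$ has links $x^+y^-$ and $z^+w^-$ at the same vertex, where $x$ enters at level $j$ and $w$ leaves at level $i<j$. Then $z$ enters at level at most $i$, and $y$ leaves at level at least $j$. So $z^+y^-$ is a link that both ends prefer, a contradiction.

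*Each of the $m$ paths has a step in some chain.* Suppose that the path $x_0,\dots,x_r$ has none. Call a node *unhappy* if it is unmatched or is matched by its bottom idle edge. Then $x_0^+$ and $x_r^-$ are unhappy, and for $0<a<r$ one of $x_a^-,x_a^+$ is unhappy. Take the largest $a<r$ such that $x_a^+$ is unhappy. Then $x_{a+1}^-$ is unhappy too, so the link $x_a^+x_{a+1}^-$ blocks.

A chain changes paths only when its level rises, so it has steps from at most $k$ paths. Hence there are at least $m/k$ chains. ∎

Forgetting levels turns the chains into an integral flow $g$ in $G$. It sends one unit from each of $q\ge N/(2k)$ distinct sources. Delete the vertices that no chain enters. Let $\lambda(v)$ be the highest level at which a chain enters $v$, and put $b(v)=2^{\lambda(v)+2}$. Then $b$ takes at most $k$ values, and the following hold.

**(a)** *Each $v\ne t$ has load at most $b(v)$.* The node capacities of $H$ bound its load by $\sum_{j\le\lambda(v)}2^{j+1}$.

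**(b)** *If $g(uv)>0$, then $b(u)\le b(v)$ and $b(u)\le4\mu(uv)$.* Some chain has a step $(u,i)\to(v,j)$. By $(*)$ we have $\lambda(u)\le i\le j\le\lambda(v)$, and by construction $2^i\le\mu(uv)$.

**(c)** *Every path in the support of $g$ has length at most $2kL$.* Choose a chain step over each of its arcs. By $(*)$, levels never fall along this sequence. Cut the sequence wherever a step leaves at a higher level than the previous step entered. This gives at most $k$ paths in the support of $f$, each of length at most $2L$.

### Step 3. Rounding to a tree

**Lemma 6.** *We can find a routing of at least $q/2$ of these $q$ sources that uses only arcs in the support of $g$ and puts load at most $2k\,b(v)$ on each $v\ne t$.*

*Proof.* We grow a tree $F$ directed towards $t$, starting from $\{t\}$, and modify $g$ as we go. The flow stays integral with total supply $q$. We keep two invariants.

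- Each $v\notin F$ has load at most $b(v)$.
- Each $v\in F\setminus\{t\}$ sends all its flow along its tree arc, and has load at most $2k\,b(v)$.

Call $v\in F\setminus\{t\}$ *full* if its load equals $2k\,b(v)$. Cutting the arcs that leave full vertices splits $F$ into subtrees, called *regions*. The root of a region is either a full vertex or $t$. An *entrance* of a region is an arc with positive flow that goes from outside $F$ into the region.

While there is an entrance, perform the first of the following operations that applies.

**Grow.** If an entrance $uv$ is the only arc carrying flow out of $u$, add $u$ and $uv$ to $F$.

**Close.** If a region with a full root has exactly one entrance $uv$, cancel the $g(uv)$ units on that arc along flow paths back to their sources. Discard those sources, and put the same number of *dummy* units of supply at $v$. Loads in $F$ do not change, and other loads do not rise. Call the region *closed*.

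**Shift.** Otherwise, regard each region as a single node and take a walk. Start at the region of $t$ if it has an entrance, and otherwise at any region that has one. Leave a region *backward* along an entrance. Leave a vertex outside $F$ *forward* along an arc with positive flow. Never leave by the arc just used.

The walk can continue until it first repeats a node:

- A vertex outside $F$ that is reached forward has inflow, and hence has outflow.
- A vertex that is reached backward has a second outgoing arc with flow, because Grow does not apply.
- A newly reached region has a full root, by the choice of the start. It has a second entrance, because Close does not apply.

On the resulting simple cycle, subtract one unit from each forward arc and add one unit to each backward arc. Update the flow on the tree arcs accordingly.

Each vertex of the cycle outside $F$ either loses one unit of both inflow and outflow, or moves one unit between two outgoing arcs. So flow is conserved there and the load does not rise. Each region on the cycle loses one unit at one entrance and gains one at another. So the loads of all roots stay the same, and other loads in $F$ change by at most one. Thus the invariants hold. Repeat this unit change until a forward arc becomes empty or a new vertex becomes full. This completes the Shift.

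*Termination.* Each operation adds a vertex to $F$, empties an arc outside $F$, or makes a vertex full. None of these events is ever undone, so there are at most $|E|+2n$ operations. Each takes polynomial time, since $b\le4\kappa$. At the end there is no entrance, so all remaining sources lie in $F$. It remains to show that at most $q/2$ units are dummy.

*Counting dummy units.* A closed region has no entrance, so neither the region nor its loads ever change again. Suppose it has root $z$ and was closed at the arc $uv$. By (b), its number of dummy units satisfies
$$1\le g(uv)\le b(u)\le b(z)=\frac{\operatorname{load}(z)}{2k}.$$

Let $z'$ be the root of another closed region, upstream of $z$. The dummy units of the region of $z$ pass through $z$ but not through $z'$. Hence $\operatorname{load}(z')<\operatorname{load}(z)$, and since both vertices are full, $b(z')<b(z)$.

As $b$ takes at most $k$ values, each unit passes through at most $k$ roots of closed regions. The loads of these roots therefore sum to at most $kq$. So there are at most $kq/(2k)=q/2$ dummy units. Removing them leaves the required routing. ∎

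*Proof of Theorem 3.* Lemma 6 routes at least $q/2\ge N/(4k)$ sources. By (b), each tree arc $uv$ has load at most $2k\,b(u)\le8k\mu(uv)$. By (c), each path has length at most $2kL$. ∎

## 3. Proof of Theorem 1

Fix a horizon $T$. For each power of two $d$ with $1/(2\kappa)\le d\le4T\max_ec(e)$, apply Theorem 3 with
$$L=T,\qquad \mu=4Tc/d .$$

- For Quickest Flow, take $S=\{s:d/2<d_s\le d\}$, and let each routed source send $d_s$.
- For Maximum Flow Over Time, let $S$ consist of all sources, and let each routed source send $d$.

In both cases each routed source sends an amount in $(d/2,d]$. So each edge carries at most $8k\mu(e)d=32kTc(e)$, and paths have length at most $2kT$. By (F2), the flow finishes by time $34kT$. Keep the flow that delivers the most.

Suppose that some solution with horizon $T$ delivers $a_s$ from each source $s$, with total $W\ge1$. For Quickest Flow, $a_s=d_s$. We claim that the flow we keep delivers at least $W/(16k(k+2))$.

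The sources with $a_s\le W/(2\kappa)$ contribute at most $W/2$. The other amounts lie in $(W/(2\kappa),W]$, which meets at most $k+2$ of the intervals $(d/2,d]$. So one of these intervals contains $N$ of the amounts, where
$$Nd\ge\frac{W}{2(k+2)} .$$
This $d$ is among those tried, since (F1) gives $a_s\le2T\max_ec(e)$. Also by (F1), the paths of these $N$ sources have length at most $T$, and at most $2Tc(e)/(d/2)=\mu(e)$ of them use any edge $e$. By Theorem 3, we deliver at least
$$\frac N{4k}\cdot\frac d2\ \ge\ \frac{W}{16k(k+2)} ,$$
as claimed.

For Maximum Flow Over Time the optimum is either $0$ or at least $1$, so this is a $(16k(k+2),\,34k)$-approximation.

For Quickest Flow, let $W=\sum_sd_s$. Try $T=1,2,4,\dots$ until the amount delivered reaches $W/(16k(k+2))$. By the claim, this happens for some $T<2\,\mathrm{OPT}$. A feasible instance has $\mathrm{OPT}\le W+\sum_e\ell(e)$ by (F2), so the number of trials is polynomial. The result is a $(68k,\,16k(k+2))$-approximation. ∎

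## 4. Proof of Theorem 2

We reduce from the following problem. The input is a graph $\Gamma$ on $p$ vertices, with each edge marked *thick* or *thin*, and four distinct vertices $x,y,x',y'$. The question is whether there are two vertex-disjoint paths, one from $x$ to $y$ using only thick edges, and one from $x'$ to $y'$. This is NP-hard in directed graphs, even when all edges are thick [6]. It is also NP-hard in undirected graphs [9]; see [10, §2] for this formulation.

Let $r=(8p)^{\lceil1/\varepsilon\rceil}$. Take a sink $t$ and a row of $r^2$ copies of $\Gamma$, so that $n=pr^2+1$.

- Add a thick edge from $y$ in each copy to $x$ in the next copy, and from $y$ in the last copy to $t$.
- Add a thin edge from every copy of $y'$ to $t$.
- Give thick edges capacity $r$, thin edges capacity $1$, and all edges length $1$.
- Put one *large* supply $rn$ at the first copy of $x$, and a *small* supply $n$ at every copy of $x'$.

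If $\Gamma$ has the two paths, send the large supply along thick edges through all the copies, and send each small supply through its own $y'$. These routes meet only at $t$. By (F2) with $L=Z=n$, we get $\mathrm{OPT}\le2n$.

If $\Gamma$ does not have the two paths, consider any confluent solution, and let $P$ be the path of the large supply.

- If $P$ uses a thin edge, then that edge carries at least $rn$ times its capacity.
- Otherwise $P$ crosses every copy from $x$ to $y$ on thick edges, and ends with the thick edge into $t$. A small supply can leave its copy only at $x$, $y$ or $y'$, so its path meets $P$ inside that copy. By confluence it then follows $P$. Thus the last edge of $P$ carries at least $r^2n$, which is again $rn$ times its capacity.

In either case (F1) gives $\mathrm{OPT}\ge rn/2$.

The optima of yes-instances and no-instances therefore differ by a factor of at least $r/4$. Since $r^2\le n\le2pr^2$,
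$$n^{1/2-\varepsilon}\le\frac{r\sqrt{2p}}{r^{2\varepsilon}}\le\frac{r\sqrt{2p}}{(8p)^2}<\frac r4 .$$
The construction has polynomial size for fixed $\varepsilon$, so an $n^{1/2-\varepsilon}$-approximation would solve the two-paths problem in polynomial time. ∎
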